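\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Cyclic splittings and conjugator length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group has a cyclic hierarchy if it is built from hyperbolic and virtually
abelian groups by finitely many amalgamated products and HNN-extensions over
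virtually cyclic subgroups. We prove that if these subgroups are undistorted
then the group has linear conjugator length, and its conjugacy problem is
solvable in polynomial time. This applies to every CAT(0) group with a cyclic
hierarchy and to every iterated amalgam of hyperbolic groups over virtually
cyclic subgroups. For a graph of torsion-free hyperbolic groups with infinite
cyclic edge groups, conjugator length is linear with no condition on distortion.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The conjugator length function of a finitely generated group bounds the length
of a shortest element conjugating $u$ to $v$, in terms of the lengths of $u$ and
$v$. It measures the cost of a direct attack on the conjugacy problem, much as
the Dehn function does for the word problem; see the survey \cite{BRSsurvey}. The
function is linear for hyperbolic groups \cite{Lys}, and linearity passes from
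the peripheral subgroups of a relatively hyperbolic group to the whole group
\cite{AS}. For CAT(0) groups the general upper bound is exponential
\cite[Chapter III.$\Gamma$]{BH}.

In this paper we study groups with a \emph{cyclic hierarchy}, that is, groups
built from hyperbolic and virtually abelian groups by repeatedly forming graphs
of groups with virtually cyclic edge groups. Both linear and non-linear behaviour
occur in this class. Linear bounds are known for limit groups \cite{AS}, for the
soluble Baumslag--Solitar groups \cite{Sale} and for a family of polynomially
growing free-by-cyclic groups \cite{BRSfree}. The work closest to ours is that of
Gillis \cite{Gil26}, who proves a linear bound for a family of iterated
HNN-extensions of free groups and applies it to iterated cyclic amalgams of free
groups. On the other hand, iterated cyclic HNN-extensions of free groups need not
have linear conjugator length \cite{Gil25}, and Bridson and Riley \cite{BR} obtain
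non-integer exponents from snowflake groups. These results raise the problem of
identifying the source of non-linearity. As far as we know it has been open
whether conjugator length is linear for all CAT(0) groups with a cyclic
hierarchy, and whether it is linear for all iterated cyclic amalgams of
hyperbolic groups.

We show that distortion of the edge groups is the only source. If the edge groups
of a cyclic hierarchy are undistorted, then conjugator length is linear and the
conjugacy problem is solvable in polynomial time. The hierarchy may have any
height, HNN-extensions are allowed at every stage, and the groups may have
torsion. No acylindricity or malnormality is assumed. We also show that iterated
amalgams never distort a cyclic subgroup. Both questions above therefore have a
positive answer.

The starting point is the classical conjugacy criterion: conjugate cyclically
reduced words differ by a cyclic permutation followed by one conjugation by an
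element of an edge group. The criterion gives no bound on this element. It is
well known that finding it leads to equations in double cosets of cyclic
subgroups, and that conditions on the vertex groups are needed even for
decidability; see \cite{HF,Lock} and \cite[Section 10]{OneRel}. Our main tool is a
quantitative condition on these double cosets, called (D), which is inherited at
each stage of the hierarchy. It says that two cosets of cyclic subgroups are
either parallel, with bounded period, or diverge at a uniform linear rate. As an
edge element is moved along a reduced word we measure it by its translation
number in the whole group. With this choice the errors at successive letters add
up, instead of being multiplied.

When edge groups are distorted the height of the hierarchy matters. We prove that
every graph of torsion-free hyperbolic groups with infinite cyclic edge groups
has linear conjugator length, and give a short example of height two in which
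conjugator length is at least exponential. We do not determine the function for
distorted hierarchies in general.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and
recalls reduced words and conjugacy in graphs of groups. In
Section~\ref{sec:div} we define (D) and show that it passes from vertex groups to
the fundamental group. Section~\ref{sec:conj} contains the combination theorem
for conjugator length, Theorem~\ref{thm:comb}. It is applied to hierarchies and
to iterated amalgams in Section~\ref{sec:hier}, giving Theorem~\ref{thm:main},
Corollary~\ref{cor:cat} and Theorem~\ref{thm:amalg}. Distorted edge groups are
treated in Section~\ref{sec:dist}, where the main result is
Theorem~\ref{thm:one}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Word length and conjugator length}

Let $G$ be a group with a fixed finite generating set and let $|g|$ denote word
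length. We write $X\lesssim Y$, or $X=O(Y)$, if $X\le KY$ for a constant $K$ which
depends only on fixed data: the group, its generators, a splitting and, in
Section~\ref{sec:div}, two chosen elements $c$ and $d$.

Define $\CL_G(n)$ to be the least integer $m$ such that, whenever $u$ and $v$ are
conjugate and $|u|+|v|\le n$, there exists $g$ with $g^{-1}ug=v$ and $|g|\le m$. We
say that $G$ has \emph{linear conjugator length} if $\CL_G(n)\lesssim n+1$. This
does not depend on the generating set. No better bound is possible if some
$u\in G$ has an infinite conjugacy class. Indeed, for every $m$ there is then a
coset $C_G(u)g$ whose shortest element has length $m$, so $\CL_G(2|u|+2m)\ge m$.

A finitely generated subgroup $H$ is \emph{undistorted} if its own word length
satisfies $|h|_H\lesssim|h|$. The \emph{translation number} of $g$ is
$\tau(g)=\lim_{n\to\infty}|g^n|/n$. It is invariant under conjugation, and
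\begin{equation}\label{eq:tau}
|k|\,\tau(g)=\tau(g^k)\le|g^k|\qquad(k\in\ZZ).
\end{equation}
An infinite cyclic subgroup $\gen g$ is undistorted if and only if $\tau(g)>0$. In
that case $h^{-1}g^ph=g^q$ implies $|p|=|q|$. Finite groups count as virtually
cyclic.

\begin{lemma}\label{lem:vc}
Let $C$ be an undistorted virtually cyclic subgroup of $G$.
\begin{enumerate}[1.)]
\item The group $C$ has $O(n+1)$ elements of length at most $n$.
\item For every real $s\ge0$, the elements $y\in C$ with $\tau(y)=s$ form $O(1)$
conjugacy classes of $C$, each containing an element of length $O(s+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $C$ has a normal infinite cyclic subgroup $\gen z$, of index
$j$. Every element is $y=z^kr$ with $r$ in a fixed transversal. As
$|k|\tau(z)\le|y|+|r|$, the first statement holds. If $r$ inverts $z$ then
$z^{-i}yz^i=z^{k-2i}r$, so $y$ is conjugate to $r$ or to $zr$. Otherwise $r$
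commutes with $z$. Writing $r^j=z^{k_r}$ we get $\tau(y)=|k+k_r/j|\,\tau(z)$. For
given $s$ and $r$ this leaves at most two values of $k$, and they satisfy
$|k|\lesssim s+1$.
\end{proof}

\subsection{Graphs of groups and reduced words}

We refer to \cite{Serre} for Bass--Serre theory. Let $G$ be the fundamental group
of a graph of groups over a finite connected graph $Y$, with finitely generated
vertex groups $G_v\le G$. An oriented edge $e$ runs from $e^-$ to $e^+$, and $\ov e$
is its reverse. It has an edge group $C_e\le G_{e^-}$ and a stable letter
$t_e\in G$, where $t_{\ov e}=t_e^{-1}$ and $t_e=1$ on a maximal subtree of $Y$. For
$h\in C_e$ we put $\ov h=t_e^{-1}ht_e$. The map $h\mapsto\ov h$ is an isomorphism
from $C_e$ to $C_{\ov e}$. We generate $G$ by the $t_e$ and finite generating sets
of the $G_v$.

The Bass--Serre tree $T$ has vertices $gx_v$, where $x_v$ has stabiliser $G_v$. Its
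oriented edges over $e$ are the cosets $gC_e$. The edge $gC_e$ runs from $gx_{e^-}$
to $gt_ex_{e^+}$, and its reverse is $gt_eC_{\ov e}$. For fixed vertices $x,x'$ we
have
\begin{equation}\label{eq:lip}
d_T(x,gx')\lesssim|g|+1 .
\end{equation}
An element $g$ is \emph{elliptic} if it fixes a vertex. Otherwise it is
\emph{loxodromic}, and translates an axis $A_g$ through a distance $\ell(g)\ge1$.
Let $\Min(g)$ be the fixed set or the axis, respectively. Every geodesic $[x,gx]$
contains a vertex of $\Min(g)$.

A \emph{$(v,w)$-word} is a sequence $W=(g_0,e_1,g_1,\dots,e_m,g_m)$, where
$e_1\cdots e_m$ is a path in $Y$ through vertices $v=v_0,\dots,v_m=w$ and
$g_i\in G_{v_i}$. Its \emph{value} is $g=g_0t_{e_1}g_1\cdots t_{e_m}g_m$ and its
\emph{size} is $\|W\|=m+\sum_i|g_i|_{G_{v_i}}$. Its \emph{prefixes} are
\[
p_0=1,\qquad q_i=p_{i-1}g_{i-1},\qquad p_i=q_it_{e_i}\qquad(1\le i\le m).
\]
They have length at most $\|W\|$. By inserting edges of the maximal subtree into a
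shortest word for $g$, we see that every $g\in G$ is the value of a $(v,w)$-word of
size $O(|g|+1)$.

The word $W$ \emph{traces} the path in $T$ from $x_v$ to $gx_w$ with vertices
$p_ix_{v_i}$ and edges $q_iC_{e_i}$. It is \emph{reduced} if this path is a geodesic.
Equivalently, $W$ contains no \emph{pinch}, that is, no subword $(e,y,\ov e)$ with
$y\in C_{\ov e}$. A pinch may be replaced by $\ov y\in C_e$, which is then multiplied
with the neighbouring entries. This does not change the value.

Let $W$ and $W'=(g_0',e_1',\dots,g_{m'}')$ be reduced $(v,w)$-words with the same
value. They trace the same geodesic, so $m=m'$, $e_i=e_i'$ and $q_i'=q_ih_i$ for some
$h_i\in C_{e_i}$. With the convention $\ov h_0=h_{m+1}=1$, this gives
\begin{equation}\label{eq:inter}
g_i'=\ov h_i^{\,-1}g_ih_{i+1}\qquad(0\le i\le m).
\end{equation}

\subsection{Cyclic reduction and conjugacy}

A $(v,v)$-word $U=(1,e_1,g_1,\dots,e_m,g_m)$ with $m\ge1$ is \emph{cyclically reduced}
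if the concatenation $UU$ is reduced. Its value $u$ is then loxodromic, and the
edges of $A_u$, oriented in the direction of translation, are the $u^nq_iC_{e_i}$
with $n\in\ZZ$. The \emph{cyclic permutations} of $U$ are the words
$(1,e_i,g_i,\dots,e_{i-1},g_{i-1})$, whose values are the $q_i^{-1}uq_i$.

\begin{lemma}\label{lem:cyc}
Let $W$ be a reduced $(v,v)$-word with value $u$. There are a prefix $p$ of $W$ and a
vertex $w$ of $Y$ with the following property. If $(g_0,e_1,\dots,e_m,g_m)$ is any
reduced $(w,w)$-word with value $p^{-1}up$, then either $m=0$, or
$(1,e_1,g_1,\dots,e_m,g_mg_0)$ is cyclically reduced, with value $(pg_0)^{-1}u(pg_0)$.
\end{lemma}

\begin{proof}
Choose a vertex $px_w\in\Min(u)$ on the path traced by $W$. If $u$ is elliptic then
$p^{-1}up\in G_w$ and $m=0$. Otherwise $x_w$ lies on the axis of $u_1=(pg_0)^{-1}u(pg_0)$.
The second word traces $[x_w,u_1x_w]$, so its square traces a segment of this axis.
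\end{proof}

A \emph{chain} of length $m$ from $u\in G_v$ to $u'\in G_w$ consists of a path
$e_1\cdots e_m$ through vertices $v=v_0,\dots,v_m=w$ and elements $y_i\in C_{e_i}$, such
that $\ov y_i$ and $y_{i+1}$ are conjugate in $G_{v_i}$ for $0\le i\le m$. Here
$\ov y_0=u$ and $y_{m+1}=u'$. The ends of a chain are conjugate in $G$.

The next lemma is the classical conjugacy criterion. See \cite[Chapter IV]{LS} for
amalgams and HNN-extensions, and \cite[Section 4]{DDM} for a version in universal
groups of pregroups.

\begin{lemma}\label{lem:crit}
Let $u$ and $u'$ be conjugate in $G$.
\begin{enumerate}[1.)]
\item If $u$ and $u'$ are the values of cyclically reduced words $U$ and $U'$, and
$e_1$ is the first edge of $U$, then $h^{-1}uh$ is the value of a cyclic permutation
of $U'$ for some $h\in C_{e_1}$.
\item If $u\in G_v$ and $u'\in G_w$ then there is a chain from $u$ to $u'$.
\end{enumerate}
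\end{lemma}

\begin{proof}
Let $g^{-1}ug=u'$. In the first case $g^{-1}$ maps $A_u$ to $A_{u'}$, respecting
directions. So it maps the edge $C_{e_1}$ to an edge $(u')^nq_i'C_{e_i'}$, where
$e_i'=e_1$. Take $h=g(u')^nq_i'$. In the second case $u$ fixes $x_v$ and $gx_w$, and so
fixes the geodesic traced by a reduced $(v,w)$-word for $g$. Take $y_i=q_i^{-1}uq_i$.
\end{proof}

\section{Divergence of cyclic subgroups}\label{sec:div}

\subsection{The condition (D)}

\begin{definition}\label{def:D}
A finitely generated group $G$ satisfies \emph{(D)} if its infinite cyclic subgroups
are undistorted and, for all $c,d\in G$ of infinite order, there are constants $K$ and
$N\ge1$ such that every $g\in G$ has at least one of the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $g^{-1}c^Ng\in\gen d$.
\item $|k|\le K(|g|+|c^kgd^l|+1)$ for all $k,l\in\ZZ$.
\end{enumerate}
\end{definition}

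The constants must not depend on $g$. The condition is independent of the
generating set, and $N$ may be replaced by any positive multiple. The requirement
on the pair $c,d$ is unaffected if $c$ and $d$ are replaced by $a^{-1}ca$ and
$b^{-1}db$: replace $g$ by $agb^{-1}$. When verifying (D2) we always write
\[
g'=c^kgd^l,\qquad B=|g|+|g'|+1,
\]
so that the aim is to show $|k|\lesssim B$.

\begin{lemma}\label{lem:base}
Hyperbolic groups and finitely generated virtually abelian groups satisfy
\textup{(D)}, have linear conjugator length and have conjugacy problem solvable in
polynomial time.
\end{lemma}

\begin{proof}
Let $G$ be hyperbolic. For the last two statements see \cite{Lys,EH}. If $c$ has
infinite order then $i\mapsto c^i$ is a quasi-geodesic \cite[Chapter III.$\Gamma$]{BH}.
Consider the quadrilateral with vertices $c^{-k}$, $1$, $g$, $gd^l$. Two sides follow
$\gen c$ and $g\gen d$, and the others are geodesics of lengths $|g|$ and $|g'|$. By the
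Morse lemma and thinness of quadrilaterals there is $R=R(G,c,d)$ such that, for $i$
between $0$ and $k$, the point $c^{-i}$ is within $R$ of $g\gen d$ or of one of the two
geodesic sides. In the latter case $|i|\tau(c)\le|g|+R$ or $|k-i|\tau(c)\le|g'|+R$.

Let $\beta$ be the number of elements of length at most $R$. If
\[
|k|>(|g|+|g'|+2R)/\tau(c)+\beta+2
\]
then there are $\beta+1$ consecutive values of $i$ for which some $c^igd^j$ has length
at most $R$. Two of these elements coincide, so $g^{-1}c^ng\in\gen d$ for some
$1\le n\le\beta$. Hence (D) holds with $N=\beta!$.

Now let $G$ have a normal free abelian subgroup $A$ of finite index $j$. Word length
on $A$ is equivalent to a norm, so infinite cyclic subgroups are undistorted. The
element $gd^jg^{-1}\in A$ takes finitely many values as $g$ varies. Those $g$ for which
it is linearly dependent on $c^j$ satisfy (D1), with a common $N$. For the other $g$
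write $k=jq+s$ and $l=jq'+s'$, with $0\le s,s'<j$. Then
$(c^j)^q(gd^jg^{-1})^{q'}=c^{-s}g'd^{-s'}g^{-1}$ has length $O(B)$, and linear independence
gives $|q|\lesssim B$.

Finally, a conjugator from $u$ to $v$ has the form $ar$, with $a\in A$ and $r$ in a fixed
transversal, where $u^{-1}a^{-1}ua=u^{-1}rvr^{-1}$. The left side is the image of $a$ under
one of finitely many endomorphisms of $A$. For a fixed endomorphism, membership of $b$
in the image can be tested in polynomial time, and if $b$ is in the image then it has
a preimage of length $O(|b|)$.
\end{proof}

\subsection{Splittings with undistorted edge groups}

From here to the end of Section~\ref{sec:conj}, $G$ is the fundamental group of a
finite graph of finitely generated groups, and \emph{every edge group is virtually
cyclic and undistorted in $G$}. Choose $z_e\in C_e$ generating a subgroup of finite
index, with $z_{\ov e}=\ov z_e$, and with $z_e=1$ if $C_e$ is finite. Choose finite sets
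$R_e$ with $C_e=\gen{z_e}R_e$.

\begin{lemma}\label{lem:short}
For all $v$ and $w$, every $g\in G$ is the value of a reduced $(v,w)$-word of size
$O(|g|+1)$. In particular the vertex groups are undistorted in $G$.
\end{lemma}

\begin{proof}
Take a $(v,w)$-word $W$ of size $O(|g|+1)$ with value $g$. The path which it traces
consists of the edges of the geodesic $[x_v,gx_w]$ together with excursions. Each
excursion leaves a vertex of the geodesic along an edge and first returns along the
reverse of that edge. It corresponds to a subword $(e,\dots,\ov e)$ of $W$ with value
$h\in C_e$, and these subwords do not overlap. Now $|h|$ is at most the size of the
subword, and $|h|_{G_{e^-}}\lesssim|h|_{C_e}\lesssim|h|$. Replacing each such subword by
its value therefore gives a reduced word of size $O(\|W\|)$. If $v=w$ and $g\in G_v$, this
word has no edges, which proves the last statement.
\end{proof}

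We may therefore measure elements of vertex groups by their length in $G$. All
translation numbers below are taken in $G$.

\begin{lemma}\label{lem:axis}
Let $c$ be loxodromic and let $H$ be the pointwise stabiliser of $A_c$.
\begin{enumerate}[1.)]
\item There is $L$ such that every element fixing a segment of $A_c$ of length at least
$L$ pointwise belongs to $H$.
\item There is $z\in H$, either trivial or with $\tau(z)>0$, such that $\gen z$ has finite
index in $H$ and $czc^{-1}=z^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $x$ of $A_c$. For $n\ge1$ let $H_n$ be the pointwise stabiliser of
$[x,c^nx]$, so that $H_{n+1}=H_n\cap cH_nc^{-1}$. The group $H_1$ fixes an edge, so it is
virtually cyclic and undistorted.

If $H_2$ is finite put $z=1$. Otherwise $H_2$ has finite index in both $H_1$ and
$cH_1c^{-1}$. Take $y\in H_1$ of infinite order. Then $cy^qc^{-1}=y^p$ for some $p,q\ne0$,
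and $|p|=|q|$ because $\tau(y)>0$. Put $z=y^q$. In both cases $\gen z$ is normalised by $c$
and fixes $[x,cx]$, so it fixes $A_c$. It has finite index in $H_2$.

The indices $[H_n:\gen z]$ do not increase, so $H_n=H_{n+1}$ for some $n\ge2$. Then
$H_n\le cH_nc^{-1}$. Both groups contain $\gen z$ with the same finite index, so they are
equal. Hence $H_n$ fixes every translate $c^i[x,c^nx]$ and is its pointwise stabiliser.
Thus $H_n=H$, and we may take $L=(n+1)\ell(c)$.
\end{proof}

\subsection{From the vertex groups to the whole group}

\begin{theorem}\label{thm:D}
If every vertex group satisfies \textup{(D)} then so does $G$.
\end{theorem}

\begin{proof}
Elliptic elements of infinite order have $\tau>0$ by Lemma~\ref{lem:short}, and
loxodromic elements have $\tau>0$ by \eqref{eq:lip}. Fix $c$ and $d$ of infinite order.
There are three cases.

\emph{Case 1 (both elliptic).} After conjugation we may assume $c\in G_v$ and
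$d\in G_w$. Let $\mathcal Z$ be the finite set consisting of $c$, $d$ and the $z_e$. Choose
constants $K$ and $N$ which serve, in every vertex group, for all pairs of elements of
$\mathcal Z$ of infinite order lying in that group.

Given $g$, fix a reduced $(v,w)$-word $(g_0,e_1,\dots,e_m,g_m)$ for it, of size $O(|g|+1)$.
Define
\[
c_0=c,\qquad d_{i-1}=z_{e_i},\quad c_i=\ov z_{e_i}\quad(1\le i\le m),\qquad d_m=d .
\]
Then $c_i,d_i\in G_{v_i}$. Call the index $i$ \emph{parallel} if $c_i$ and $d_i$ have infinite
order and $g_i^{-1}c_i^Ng_i\in\gen{d_i}$.

Suppose first that every index is parallel. Choose $N'\ge1$ such that
$N'\tau(c)/\tau(y)\in N\ZZ$ for every $y\in\mathcal Z$ of infinite order for which
$\tau(c)/\tau(y)$ is rational. This choice does not depend on $g$. We claim that
$p_i^{-1}c^{N'}p_i\in\gen{c_i^N}$ for all $i$. This is true for $i=0$. If it is true for $i$, then
the conjugate of this element by $g_i$ is a power $d_i^n$. Comparing translation numbers
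gives $|n|\tau(d_i)=N'\tau(c)$, so $N$ divides $n$. For $i<m$ a further conjugation by
$t_{e_{i+1}}$ gives $c_{i+1}^n$, which proves the claim. For $i=m$ we obtain
$g^{-1}c^{N'}g\in\gen d$, which is (D1).

Now suppose that some index is not parallel, and let $k,l\in\ZZ$. The word obtained by
multiplying $g_0$ on the left by $c^k$ and $g_m$ on the right by $d^l$ is reduced and has
value $g'$. Compare it, using \eqref{eq:inter}, with a reduced word $(g_0',e_1,\dots,g_m')$
for $g'$ of size $O(|g'|+1)$. Write $h_i=z_{e_i}^{n_i}r_i$ with $r_i\in R_{e_i}$, and put
\[
k_0=k,\qquad l_{i-1}=n_i,\quad k_i=-n_i\quad(1\le i\le m),\qquad l_m=l .
\]
With the convention $\ov r_0=r_{m+1}=1$, equation \eqref{eq:inter} becomes
\[
c_i^{k_i}g_id_i^{l_i}=\ov r_i\,g_i'\,r_{i+1}^{-1}\qquad(0\le i\le m).
\]
Hence the numbers $B_i=|g_i|+|c_i^{k_i}g_id_i^{l_i}|+1$ satisfy $\sum_iB_i\lesssim B$.

Put $a_i=|k_i|\tau(c_i)$. For $i<m$ the elements $d_i$ and $c_{i+1}$ are conjugate in $G$, so
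$|l_i|\tau(d_i)=a_{i+1}$. We claim that
\begin{align}
a_i&=O(B_i)&&\text{if $i$ is not parallel},\label{eq:np}\\
a_i&\le a_{i+1}+O(B_i)&&\text{if $i<m$ is parallel}.\label{eq:p}
\end{align}
For \eqref{eq:np}, if $c_i=1$ then $a_i=0$. If $d_i=1$ then $a_i\le|c_i^{k_i}|\le B_i$. Otherwise
(D2) holds for $g_i$ in $G_{v_i}$. For \eqref{eq:p}, let $g_i^{-1}c_i^Ng_i=d_i^M$, so that
$N\tau(c_i)=|M|\tau(d_i)$. Write $k_i=Nq+s$ with $0\le s<N$. Then
$c_i^{k_i}g_id_i^{l_i}=c_i^sg_id_i^{Mq+l_i}$, so $|Mq+l_i|\tau(d_i)\lesssim B_i$ by \eqref{eq:tau}.
Therefore
\[
a_i\le N|q|\tau(c_i)+O(1)=|Mq|\tau(d_i)+O(1)\le|l_i|\tau(d_i)+O(B_i),
\]
as claimed. Adding \eqref{eq:p} over the indices before the first non-parallel one, and
applying \eqref{eq:np} to that index, gives $|k|\tau(c)=a_0\lesssim\sum_iB_i\lesssim B$. This is (D2).

\emph{Case 2 (exactly one loxodromic).} If $c$ is loxodromic and $d$ fixes the vertex $x$,
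then $g'x=c^kgx$ and
\[
|k|\ell(c)\le d_T(gx,c^kgx)\le d_T(gx,x)+d_T(x,g'x)\lesssim B .
\]
If $d$ is loxodromic and $c$ is elliptic, the same argument applied to
$(g')^{-1}=d^{-l}g^{-1}c^{-k}$ gives $|l|\lesssim B$. Then
$|k|\tau(c)\le|g'|+|d^l|+|g|\lesssim B$. So (D2) holds for every $g$.

\emph{Case 3 (both loxodromic).} Take $H$, $L$ and $z$ from Lemma~\ref{lem:axis}, applied to
$c$, and put $a=\ell(d)$ and $b=\ell(c)$. The element $f=gdg^{-1}$ has axis $gA_d$.

Suppose that $A_c\cap gA_d$ is empty or has length less than $L+ab$. Let $\pi$ be the
nearest point projection to $A_c$. It commutes with $c$, and $\pi(gA_d)$ has diameter less
than $L+ab$. Fix vertices $x\in A_c$ and $x'\in A_d$. Then
\begin{align*}
d_T(x,g'x')&\ge d_T\bigl(x,c^k\pi(gd^lx')\bigr)
\ge|k|\ell(c)-d_T\bigl(x,\pi(gd^lx')\bigr)\\
&\ge|k|\ell(c)-(L+ab)-d_T(x,gx'),
\end{align*}
and (D2) follows from \eqref{eq:lip}.

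Otherwise choose $\eps=\pm1$ so that $f^\eps$ and $c$ translate in the same direction along
$A_c\cap gA_d$. Both $f^{\eps b}$ and $c^a$ have translation length $ab$, so $c^{-a}f^{\eps b}$ fixes a
segment of $A_c$ of length $L$. Hence $f^{\eps b}\in c^aH$. The abelian group $\gen{c^2,z}$ has
finite index in $\gen{c,H}=H\rtimes\gen c$. So there is $j\ge1$, independent of $g$, such that it
contains all $j$-th powers of elements of $\gen{c,H}$. Comparing translations along $A_c$ we
see that $aj$ is even and that
\[
f^{\eps bj}=c^{aj}z^t
\]
for some $t\in\ZZ$. If $z^t=1$ then (D1) holds with $N=aj$. If not, write $l=\eps bjq+s$ with
$0\le s<bj$. The element
\[
c^{k+ajq}z^{tq}=c^kf^{\eps bjq}=g'd^{-s}g^{-1}
\]
has length $O(B)$. It translates $A_c$ through $|k+ajq|\ell(c)$, so $|k+ajq|\lesssim B$.
Consequently $|z^{tq}|\lesssim B$. As $t\neq0$ and $\tau(z)>0$ we get $|q|\lesssim B$, and so
$|k|\lesssim B$.
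\end{proof}

\section{Conjugacy in graphs of groups}\label{sec:conj}

We keep the assumption that the edge groups are virtually cyclic and undistorted, and
make both parts of Lemma~\ref{lem:crit} quantitative.

\begin{lemma}\label{lem:lox}
Suppose that $G$ satisfies \textup{(D)}. If $u,u'\in G$ are conjugate by an element of $C_e$,
then they are conjugate by an element of $C_e$ of length $O(|u|+|u'|+1)$.
\end{lemma}

\begin{proof}
We may assume that $z=z_e$ has infinite order. Let the conjugator be $z^kr$ with $r\in R_e$, so
that $z^{-k}uz^k=ru'r^{-1}$. Apply (D) to the pair $z,z$ and the element $u$. If (D2) holds then
$|k|\lesssim|u|+|u'|+1$. Otherwise $u^{-1}z^Nu=z^{\pm N}$. Write $k=Nq+s$ with $0\le s<N$. If the
sign is positive then $z^sr$ is also a conjugator. If it is negative then
$ru'r^{-1}=z^{-s}uz^{2Nq+s}$, and $|q|\lesssim|u|+|u'|+1$ by \eqref{eq:tau}.
\end{proof}

\begin{lemma}\label{lem:ell}
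If $u\in G_v$ and $u'\in G_w$ are conjugate in $G$, then there is a chain from $u$ to $u'$ of
length $O(1)$ in which every $y_i$ has length $O(|u|+1)$.
\end{lemma}

\begin{proof}
Take any chain. Each $y_i$ is conjugate to $u$, so $\tau(y_i)=\tau(u)\le|u|$. Replacing $y_i$ by a
conjugate in $C_{e_i}$ gives another chain. By Lemma~\ref{lem:vc} we may therefore assume that
all $y_i$ have length $O(|u|+1)$ and that the pairs $(e_i,y_i)$ take $O(1)$ different values. If
$(e_i,y_i)=(e_j,y_j)$ with $i<j$, delete the terms numbered $i+1,\dots,j$. Repeating this gives a
chain of length $O(1)$.
\end{proof}

We can now prove the combination theorem.

\begin{theorem}\label{thm:comb}
Let $G$ be the fundamental group of a finite graph of groups whose edge groups are virtually
cyclic and undistorted in $G$, and whose vertex groups satisfy \textup{(D)}. Then $G$ satisfies
\textup{(D)}, and the following hold.
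\begin{enumerate}[1.)]
\item If the vertex groups have linear conjugator length then so does $G$.
\item If the conjugacy problem of each vertex group is solvable in polynomial time then so is
that of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:D} the group $G$ satisfies (D). Let $u,u'\in G$ and put $n=|u|+|u'|+1$.

1.) Suppose that $u$ and $u'$ are conjugate. By Lemmas~\ref{lem:cyc} and~\ref{lem:short}, after
conjugating each of them by an element of length $O(n)$, we may assume that both lie in vertex
groups or that both are values of cyclically reduced words of size $O(n)$.

In the second case a cyclic permutation is a conjugation by a prefix, which has length $O(n)$.
Lemma~\ref{lem:crit} and Lemma~\ref{lem:lox} then give a conjugator of length $O(n)$. In the first
case take a chain as in Lemma~\ref{lem:ell}. Its terms have length $O(n)$ in $G$, and so in the
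vertex groups. Each of the $O(1)$ conjugations inside a vertex group is therefore realised by an
element of length $O(n)$. Multiplying these elements and the stable letters $t_{e_i}$, in order,
gives a conjugator of length $O(n)$.

2.) We first show that a word $W$ of size $n$ can be reduced in polynomial time, by removing
pinches one at a time. At any stage an entry $y$ lying between edges $e$ and $\ov e$ is the value of
a subword of $W$, so $|y|\le n$. If $y\in C_{\ov e}$ then $y=z_{\ov e}^kr$ with $r\in R_{\ov e}$ and
$|k|\lesssim n$. We test these $O(n)$ possibilities using the word problem of the vertex group, and
on success replace the pinch by a word of length $O(n)$ for $\ov y$. There are at most $n$
replacements, so all words which occur have length $O(n^2)$. In particular the word problem of $G$
is solvable in polynomial time.

A prefix $p$ as in Lemma~\ref{lem:cyc} is found by trying all vertices $px_w$ of the traced path and
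choosing one for which the reduced $(w,w)$-word for $p^{-1}up$ has fewest edges. So in polynomial
time we may replace $u$ and $u'$ by conjugates which lie in vertex groups or are given by
cyclically reduced words. If the two are of different types, they are not conjugate. If both are
loxodromic, Lemmas~\ref{lem:crit}, \ref{lem:lox} and~\ref{lem:vc} leave polynomially many pairs of a
cyclic permutation and an edge element, and each is tested using the word problem. If both are
elliptic, Lemmas~\ref{lem:ell} and~\ref{lem:vc} leave polynomially many candidates for a chain, and
each is tested using the conjugacy problems of the vertex groups.
\end{proof}

\section{Conjugator length in hierarchies and iterated amalgams}\label{sec:hier}

\subsection{Cyclic hierarchies}

\begin{definition}
Hyperbolic groups and finitely generated virtually abelian groups have a \emph{cyclic hierarchy}
of height $0$. A group has a cyclic hierarchy of height at most $r+1$ if it is the fundamental
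group of a finite graph of groups with virtually cyclic edge groups, whose vertex groups have
cyclic hierarchies of height at most $r$. The \emph{edge groups of the hierarchy} are those of all
the splittings which occur.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ have a cyclic hierarchy whose edge groups are undistorted in $G$. Then $G$ satisfies
\textup{(D)} and has linear conjugator length, and its conjugacy problem is solvable in
polynomial time.
\end{theorem}

\begin{proof}
We use induction on the height, starting from Lemma~\ref{lem:base}. Let $C$ be an edge group in the
hierarchy of a vertex group $G_v$. For $h\in C$ we have $|h|_C\lesssim|h|\lesssim|h|_{G_v}$, so $C$ is
undistorted in $G_v$. Thus the inductive hypothesis applies to the vertex groups, and
Theorem~\ref{thm:comb} completes the proof.
\end{proof}

In particular the hypothesis does not depend on the choice of hierarchy: it holds if and only if
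every infinite cyclic subgroup of $G$ is undistorted. This is the case when $G$ acts properly and
cocompactly on a CAT(0) space or, more generally, is semihyperbolic
\cite[Chapter III.$\Gamma$]{BH}.

\begin{corollary}\label{cor:cat}
A CAT(0) or semihyperbolic group with a cyclic hierarchy has linear conjugator length, and its
conjugacy problem is solvable in polynomial time.
\end{corollary}

\begin{example}
Let $u_i$ and $v_i$ be words in $a_1^{\pm1},\dots,a_{i-1}^{\pm1}$, and let
\[
G_n=\gen{a_1,\dots,a_n,t\mid t^{-1}a_it=u_ia_iv_i,\ 1\le i\le n}.
\]
The last relation may be written $a_n(tv_n^{-1})a_n^{-1}=tu_n$, so $G_n$ is a cyclic HNN-extension of
$G_{n-1}$, and $G_0=\gen t$. The edge groups are undistorted because the exponent sum of $t$ is
non-zero on their generators. Hence Theorem~\ref{thm:main} applies. These groups include the ones
treated in \cite{BRSfree}, and also Gersten's group \cite{Ger}, which is not CAT(0).
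\end{example}

\subsection{Iterated amalgamated products}

By an \emph{iterated amalgam} we mean a member of the smallest class of groups which contains the
hyperbolic groups and the finitely generated virtually abelian groups, and is closed under
amalgamated products over virtually cyclic subgroups. We show that for these groups the hypothesis
of Theorem~\ref{thm:main} always holds. When the initial groups are CAT(0) this follows from the
gluing theorems of \cite[Chapter II.11]{BH}. The argument below imitates that gluing, with length
functions in place of spaces.

A \emph{pseudo-length} on $G$ is a function $\lambda:G\to[0,\infty)$ with $\lambda(g^{-1})=\lambda(g)$ and
$\lambda(gh)\le\lambda(g)+\lambda(h)$. It is \emph{exact} on $c$ if there is a \emph{slope} $\sigma>0$ such that
$\lambda(c^k)-\sigma|k|$ is bounded. It is then exact on all conjugates of $c$. Since
$\lambda(g)\lesssim|g|+1$, exactness implies $\tau(c)>0$.

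\begin{proposition}\label{prop:exact}
Let $G$ be an iterated amalgam and let $F$ be a finite set of elements of infinite order. Then some
pseudo-length on $G$ is exact on every element of $F$.
\end{proposition}

\begin{proof}
If $G$ is hyperbolic we use word length. By the Morse lemma there is $K=K(c)$ such that
$|c^{i+j}|\ge|c^i|+|c^j|-K$ for $i,j\ge0$. So $|c^k|-K$ is superadditive, and
$k\tau(c)\le|c^k|\le k\tau(c)+K$ for $k\ge0$. If $G$ is virtually abelian, it acts properly by isometries
on a Euclidean space, with a subgroup of finite index acting by translations. We use the
displacement of a base point.

Now let $G=G_1*_CG_2$, where the statement holds for $G_1$ and $G_2$. We may assume that each element
of $F$ is loxodromic or lies in $G_1\cup G_2$. Choose pseudo-lengths $\lambda_i$ on $G_i$ which are exact on
$F\cap G_i$ and, if $C$ is infinite, on an element $z$ generating a subgroup of finite index in $C$. In
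the latter case rescale $\lambda_2$ so that the two slopes of $z$ agree. In both cases
\[
D=\sup_{h\in C}|\lambda_1(h)-\lambda_2(h)|<\infty .
\]
Consider factorisations $g=g_1\cdots g_m$, with $m\ge1$, in which each factor $g_j$ carries a label
$i_j\in\{1,2\}$ such that $g_j\in G_{i_j}$. The \emph{cost} of a factorisation is
$\sum_j(\lambda_{i_j}(g_j)+D)$. Let $\mu(g)$ be the infimum of the costs. Then $\mu$ is a pseudo-length, and we
claim that
\begin{equation}\label{eq:mu}
\lambda_i(g)\le\mu(g)\le\lambda_i(g)+D\qquad(g\in G_i).
\end{equation}
The upper bound is clear. For the lower bound take a factorisation of $g$ with $m\ge2$. Multiplying
together two adjacent factors with the same label lowers the cost by at least $D$. If the labels
alternate then some factor lies in $C$, by the normal form theorem for amalgams. Changing its label
raises the cost by at most $D$, and it can then be multiplied with a neighbour. So we reach $m=1$
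without raising the cost. A factorisation with $m=1$ costs at least $\lambda_i(g)$, whichever label it
has. This proves \eqref{eq:mu}.

Fix a vertex $x$ of the Bass--Serre tree. Choose $M$ such that $M\ell(c)\ge\mu(c)$ for every loxodromic
$c\in F$, and put
\[
\lambda(g)=\max\{\mu(g),\,M\,d_T(x,gx)\}.
\]
This is a pseudo-length. If $c\in F\cap G_i$ then $d_T(x,c^kx)$ is bounded, so $\lambda$ is exact on $c$ by
\eqref{eq:mu}. If $c\in F$ is loxodromic then, for $k\neq0$, we have
$\mu(c^k)\le|k|M\ell(c)\le M\,d_T(x,c^kx)$. As $d_T(x,c^kx)-|k|\ell(c)$ is bounded, $\lambda$ is exact on $c$.
\end{proof}

\begin{theorem}\label{thm:amalg}
Every iterated amalgam of hyperbolic and finitely generated virtually abelian groups, over
virtually cyclic subgroups, has linear conjugator length and has conjugacy problem solvable in
polynomial time.
\end{theorem}

\begin{proof}
The group has a cyclic hierarchy by construction, and its infinite cyclic subgroups are
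undistorted by Proposition~\ref{prop:exact}. Apply Theorem~\ref{thm:main}.
\end{proof}

When the initial groups are free and the amalgamated subgroups are infinite cyclic, these are the
groups studied in \cite{Gil26}.

\section{Conjugator length with distorted edge groups}\label{sec:dist}

\subsection{Generalised Baumslag--Solitar groups}

A \emph{generalised Baumslag--Solitar group} is the fundamental group of a finite graph of groups in
which all vertex and edge groups are infinite cyclic. Write $G_v=\gen{a_v}$. The relations are
\[
t_e^{-1}a_{e^-}^{\alpha_e}t_e=a_{e^+}^{\beta_e},\qquad\text{where }\beta_e=\alpha_{\ov e}\ne0 .
\]
The conjugacy problem in these groups was analysed by Wei\ss{} \cite{Weiss}, and we use his reduction
of the elliptic case to commutative monoids. We need the following standard consequence of
completion.

\begin{lemma}\label{lem:comm}
In a fixed finitely presented commutative monoid, two monomials of degree at most $n$ which
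represent the same element are connected by $O(n)$ applications of the defining relations.
\end{lemma}

\begin{proof}
The congruence is generated by a finite confluent rewriting system on monomials whose rules
decrease the degree-lexicographic order \cite{BL}. As there are finitely many rules, we can give the
generators positive integer weights so that every rule decreases the total weight. So both
monomials reach their common normal form in $O(n)$ steps. Each rule is a consequence of boundedly
many applications of the defining relations.
\end{proof}

\begin{proposition}\label{prop:gbs}
Every generalised Baumslag--Solitar group has linear conjugator length.
\end{proposition}

\begin{proof}
Let $M\ge2$ bound all $|\alpha_e|$. For a closed path $e_1\cdots e_m$ at $v$ put $p=\prod\alpha_{e_i}$ and
$q=\prod\beta_{e_i}$. If $u$ is the value of any word along this path then
\begin{equation}\label{eq:pq}
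u^{-1}a_v^pu=a_v^q .
\end{equation}

Suppose that $|p|=|q|$ for every closed path. Then there are $\mu_v>0$ with
$\mu_{e^-}|\alpha_e|=\mu_{e^+}|\beta_e|$ for all $e$. For a word with entries $a_{v_i}^{k_i}$, the sum
$\sum\mu_{v_i}|k_i|$ does not increase when a pinch is removed. Hence $|k|\lesssim|a_v^k|$, and
Theorem~\ref{thm:main} applies.

Otherwise there is, at each vertex $v$, a relation \eqref{eq:pq} with $|p|<|q|$. Dividing $k$ by $q$ gives
$a_v^k=u^{-1}a_v^{k'}ua_v^s$, with $|s|<|q|$ and $|k'|\le|p/q|\,|k|$. Iterating, we get
\begin{equation}\label{eq:log}
|a_v^k|\lesssim\log(|k|+2).
\end{equation}
For a word $W$ with $m$ edges and entries $a_{v_i}^{k_i}$ define $\nu(W)=m+\log(2+\sum|k_i|)$. Removing a pinch
multiplies $\sum|k_i|$ by at most $M$, so $W$ reduces to a word $W'$ with $\nu(W')\lesssim\nu(W)$. Moreover, the
value of $W$ has length $O(\nu(W))$. To see this, work from left to right and move multiples of
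$\alpha_{e_i}$ across $t_{e_i}$. This leaves all exponents bounded except the last, which has absolute value at
most $M^m\sum|k_i|$, and \eqref{eq:log} applies.

Let $u$ and $u'$ be conjugate and non-trivial, and put $n=|u|+|u'|$. Call a word \emph{small} if
$\nu=O(n)$. Subwords, inverses and reductions of small words are small, and so are concatenations of
boundedly many of them. By Lemma~\ref{lem:cyc}, after conjugations of length $O(n)$, we may assume that
$u$ and $u'$ are both values of small cyclically reduced words, or are $a_v^k$ and $a_w^l$ with
$\log|k|,\log|l|\lesssim n$.

In the first case, by Lemma~\ref{lem:crit} and after a cyclic permutation, $u'=a_v^{-k}ua_v^k$ for some $k$.
Take $p$ and $q$ as in \eqref{eq:pq} for the word of $u$, so that $\log|p|\lesssim n$. Write $k=pj+s$ with
$|s|<|p|$. Then $u'=a_v^{-s}ua_v^{(p-q)j+s}$. If $p=q$ we may replace $k$ by $s$. If $p\ne q$ then
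$a_v^{(p-q)j}=u^{-1}a_v^su'a_v^{-s}$ is the value of a small word, and reducing this word shows that
$\log(|j|+2)\lesssim n$. In both cases we obtain $\log(|k|+2)\lesssim n$, and the conjugator has length $O(n)$ by
\eqref{eq:log}.

In the second case, since the vertex groups are abelian, a chain from $a_v^k$ to $a_w^l$ is a sequence of
moves $(e^-,\alpha_ej)\mapsto(e^+,\beta_ej)$ leading from $(v,k)$ to $(w,l)$. Let $\Pi$ be the set of primes dividing
some $\alpha_e$. The moves preserve the part of $|k|$ prime to $\Pi$. Encode the remaining data of $(v,k)$ by the
monomial
\[
X_{v,\operatorname{sgn}k}\prod_{r\in\Pi}Y_r^{\operatorname{ord}_rk}
\]
in commuting variables. The moves along $e$ are exactly the applications of the two relations which
equate the monomials of $(e^-,\eps\alpha_e)$ and $(e^+,\eps\beta_e)$, for $\eps=\pm1$. The monomials of $(v,k)$ and $(w,l)$
have degree $O(n)$, so by Lemma~\ref{lem:comm} they are connected by $O(n)$ moves. Each move is a conjugation
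by a stable letter.
\end{proof}

\subsection{Graphs of hyperbolic groups}

We combine Proposition~\ref{prop:gbs} with three results on relative hyperbolicity.
\begin{enumerate}[(R1)]
\item A torsion-free hyperbolic group is hyperbolic relative to any finite family of pairwise
non-conjugate maximal infinite cyclic subgroups \cite[Theorem 7.11]{Bow}.
\item Let $G$ be the fundamental group of a finite graph of relatively hyperbolic groups, with infinite edge
groups, in which every $C_e$ is conjugate in $G_{e^-}$ into a peripheral subgroup. Form the graph of groups whose
vertex groups are the peripheral subgroups of the $G_v$, and whose edges and edge groups are the original
ones, each attached at both ends to the corresponding peripheral subgroup. Then $G$ is hyperbolic relative
to the fundamental groups of the components of this graph of groups \cite{BW}.
\item A finitely generated group which is hyperbolic relative to finitely many subgroups with linear
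conjugator length has linear conjugator length \cite{AS}.
\end{enumerate}

\begin{theorem}\label{thm:one}
The fundamental group of a finite graph of torsion-free hyperbolic groups, with infinite cyclic edge groups,
has linear conjugator length.
\end{theorem}

\begin{proof}
Each edge group lies in a maximal cyclic subgroup of its vertex group. In each vertex group choose one
representative of every conjugacy class of maximal cyclic subgroups arising in this way. By (R1) and (R2), the
group is hyperbolic relative to finitely many generalised Baumslag--Solitar groups. The result follows from
Proposition~\ref{prop:gbs} and (R3).
\end{proof}

\subsection{An example of height two}

Any distorted cyclic subgroup can be converted into long conjugators by two further cyclic splittings.
Distortion is used for the same purpose in \cite{BR}.

\begin{proposition}\label{prop:ex}
Let $G$ be finitely generated, let $a\in G$ have infinite order, and let
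\[
G^+=\gen{G,b,s\mid ab=ba,\ s^{-1}bs=ab},
\]
generated by $b$, $s$ and the generators of $G$. Then $\CL_{G^+}(|a^k|_G+2)\ge|k|$ for all $k\in\ZZ$.
\end{proposition}

\begin{proof}
The group $G^+$ is an HNN-extension of $G*_{\gen a}\gen{a,b}$, where $\gen{a,b}\cong\ZZ^2$, with stable letter $s$. In its
Bass--Serre tree $s$ has translation length $1$, and two consecutive edges of $A_s$ have stabilisers $\gen b$ and
$\gen{ab}$. These intersect trivially. An element commuting with $s$ acts on $A_s$ as a translation, so the
centraliser of $s$ is $\gen s$.

Now $b^{-k}sb^k=sa^{-k}$. Hence the conjugators from $s$ to $sa^{-k}$ are the elements $s^ib^k$. The homomorphism
$G^+\to\ZZ$ which sends $b$ to $1$ and kills $G$ and $s$ shows that each of them has length at least $|k|$.
\end{proof}

Taking $G=\gen{a,t\mid t^{-1}at=a^2}$ gives the group
\[
G^+=\gen{a,b,s,t\mid ab=ba,\ t^{-1}at=a^2,\ s^{-1}bs=ab},
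\]
for which $\CL_{G^+}(2n+3)\ge2^n$. It is a graph of groups with one vertex group $\ZZ^2$ and two infinite cyclic edge
groups, and $\ZZ^2$ is itself a cyclic HNN-extension of $\ZZ$. So the hypothesis on distortion cannot be removed
from Theorem~\ref{thm:main}, and Theorem~\ref{thm:one} does not extend to two successive splittings.

\end{document}
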